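\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\comp}{\operatorname{comp}}

\begin{document}

\title{The bunkbed conjecture on dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasteleyn's bunkbed conjecture concerns bond percolation on two copies of a graph $G$ which are joined at a set $H$ of vertices.
It is true for the complete graph and false in general.
We prove it for almost every graph, simultaneously for all $H$ and all percolation parameters.
More generally, we prove it on every large dense expander for pairs of vertices that are not too far apart in $G-H$, and we show that a restriction on this distance is necessary.
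For percolation on the product $G\times K_2$ no such restriction is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Place one copy of a graph above another, join the copies at some vertices, and delete edges at random.
The bunkbed conjecture predicts that a vertex reaches a target in its own copy at least as easily as the corresponding target in the other copy.
It goes back to Kasteleyn (see \cite{BK}), and it was disproved by Gladkov, Pak and Zimin \cite{GPZ}.
The graphs for which it is known to hold are highly symmetrical or very sparse, or are glued together from such graphs.
In this paper we show that it nevertheless holds for almost every graph, and that expansion can take the place of symmetry.

Let $G=(V,E)$ be a graph on $n$ vertices and let $H\subset V$.
The bunkbed $\operatorname{BB}(G,H)$ has vertices $x^-$ and $x^+$ for each $x\in V$, edges $e^\pm=x^\pm y^\pm$ for each $e=xy\in E$, and a vertical edge $x^-x^+$ for each $x\in H$.
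We call the vertices of $H$ \emph{posts}.

In the measure $\mathbb P_p$ the vertical edges are open, and the other edges are open independently with probability $p$.
Write $\lra$ for connection by an open path.
The conjectured inequality is
\begin{equation}\label{bb}
\mathbb P_p(v^-\lra w^-)\geq\mathbb P_p(v^-\lra w^+).
\end{equation}
Both sides are equal if every path from $v$ to $w$ in $G$ meets $H$.
Otherwise, write $L$ for the distance from $v$ to $w$ in $G-H$.

Call $G$ an \emph{$\eps$-expander} if at least $\eps n|S|$ edges leave every set $S\subset V$ with $|S|\leq n/2$.
For example, every graph of minimum degree at least $(\frac12+\eps)n$ is an $\eps$-expander.

\begin{theorem}\label{main}
For every $\eps>0$ there are $n_0$ and $\kappa>0$ with the following property.
Let $G$ be an $\eps$-expander on $n\geq n_0$ vertices, and let $H\subset V$, $v,w\in V$ and $p\in[0,1]$.
Then \eqref{bb} holds if
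\begin{enumerate}
\item[(i)] $L\leq n^{1/600}$, or
\item[(ii)] $L\leq\kappa n$ and $p\geq n^{-1/2}\log n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{allH}
Fix $\eps,r\in(0,1)$ and let $n$ be large.
Then \eqref{bb} holds simultaneously for all $p$, $H$, $v$ and $w$ on
\begin{enumerate}
\item[(a)] the random graph $G(n,r)$, with probability tending to one;
\item[(b)] every complete multipartite graph with no part larger than $(1-\eps)n$;
\item[(c)] every graph of minimum degree at least $n-n^{1/600}$.
\end{enumerate}
For $p\geq n^{-1/2}\log n$, minimum degree $(1-\kappa)n$ suffices in (c), with $\kappa>0$ absolute.
\end{corollary}

\begin{corollary}\label{product}
Let $G$ be an $\eps$-expander on $n\geq n_0(\eps)$ vertices.
In $\operatorname{BB}(G,V)=G\times K_2$, open the vertical edges with probability $r$ and the other edges with probability $p$, all independently.
Then \eqref{bb} holds for all $p,r\in[0,1]$ and all $v,w\in V$.
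\end{corollary}

The percolation parameter need not be constant.
We prove all three statements in the model where $e^-$ and $e^+$ are open with probability $1-(1-p)^{A(e)}$, for arbitrary weights $A(e)\in[\eps,1]$.

One would like to remove the hypothesis on $L$ from Theorem~\ref{main}.
This is impossible, even when the parameter is constant.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(i)] For every $p\in(0,1)$ there is an $\eps>0$ such that \eqref{bb} fails on arbitrarily large $\eps$-expanders.
\item[(ii)] There is an $\eps>0$ such that \eqref{bb} fails on arbitrarily large $\eps$-expanders with $L=O(\sqrt n)$ and $p$ of order $1/n$.
\end{enumerate}
\end{theorem}

For fixed $p$, the bound $\kappa n$ is thus of the right order.
For general $p$ we do not determine the best exponent in Theorem~\ref{main}(i), which lies between $1/600$ and $1/2$.
We also leave open the complete multipartite graphs that are small or have a dominant part, and the question whether minimum degree $(\frac12+\eps)n$ suffices for every $H$.

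De Buyer \cite{dB} proved \eqref{bb} on the complete graph for $p\geq\frac12$, and Van Hintum and Lammers \cite{HL} did so for all $p$.
The closest later work is that of Richthammer \cite{R}.
He treated complete bipartite graphs, complete graphs with the edges of a clique removed and, for uniform percolation on $G\times K_2$, complete multipartite graphs with equal parts.
He left the case of unequal parts open.
Ayyer, Linusson and Ravichandran \cite{ALR} extended the complete and complete bipartite cases to the random cluster model.
Meunier and Pournajafi \cite{MP} and Denart \cite{De} showed that the conjecture is preserved by gluing at a vertex, which settles block graphs and cacti.
On any fixed graph it holds for $p$ close enough to one \cite{HKN}.
The counterexample in \cite{GPZ} is planar and builds on a hypergraph of Hollom \cite{Ho}.

Our proof borrows several ideas.
The cancellations come from the mirror argument of Linusson \cite{L}; see also \cite{HKN}.
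We organise them in the manner of the backbone expansion of the Ising model \cite{A}.
Large clusters in dense graphs were described in \cite{BBCR}, and we derive the quantitative description that we need from Sellke's construction \cite{S}.
At the critical point we use the one-vertex computation of \cite{HL} and the two-vertex computation of \cite{R}.

\section{Proof of Theorem \ref{main}}

\subsection{Notation}
We may assume that $0<p<1$ and that $v$ and $w$ are distinct vertices of $U:=V\setminus H$.
View $A$ as a symmetric matrix which vanishes on non-edges.
After replacing $\eps$ by $\eps^2$, the edges leaving $S$ have total weight at least $\eps n|S|$ whenever $|S|\leq n/2$.
Put
\[
c:=-\log(1-p),\qquad\lambda:=cn,\qquad K:=cA,\qquad N:=n^{1/600}.
\]
The edges $e^\pm$ are open with probability $p_e:=1-e^{-K(e)}\in[\eps p,K(e)]$.
The operator norm of $K$ satisfies $\eps\lambda\leq\|K\|\leq\lambda$.

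Identify $x^-$ with $x^+$ for each post $x$.
The resulting vertex set $\hat V$ is the union of two layers $V^-$ and $V^+$ which meet in $H$.
Let $1-e^{-\hat K(y,z)}$ be the probability that $y,z\in\hat V$ are joined by an open edge.
The entries of $\hat K$ are at most $2c$, and its row sums lie in $[\eps\lambda,2\lambda]$.

The letters $a$ and $b$ denote signs.
By symmetry, the difference $D$ between the two sides of \eqref{bb} is the expectation of
\[
f:=\tfrac12\textstyle\sum_{a,b}ab\,1[v^a\lra w^b]\in[-1,1].
\]
Note that $f\geq0$ if $v^a\lra w^a$ for some $a$.
Write $f^*$ for the value of $f$ after all clusters whose size is at least a given threshold have been merged.

We prove that, under the hypotheses of the theorem,
\begin{equation}\label{goal}
D\geq(\eps pe^{-2\lambda}/n)^L.
\end{equation}
If this is false, then there is a sequence of counterexamples with $n\to\infty$ which satisfy either (i), or (ii) with $L=o(n)$.
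We pass to subsequences freely.
Thus either
\begin{equation}\label{large}
L=o(n)\quad\text{and}\quad\sqrt L\log n=o(\lambda),
\end{equation}
or
\begin{equation}\label{small}
L\leq N\quad\text{and}\quad\lambda\leq N.
\end{equation}
Throughout, $\eta$ denotes a positive constant which does not depend on $n$ and may change from line to line.

Expansion implies that there is a $k=k(\eps)$ such that, entrywise,
\begin{equation}\label{mix}
\textstyle\sum_{j=1}^k(A/n)^j\geq\eta/n.
\end{equation}
Indeed, let $S_1$ be the neighbourhood of a vertex $x$.
Obtain $S_{j+1}$ from $S_j$ by adding every vertex whose edges to $S_j$ have weight at least $\eps^2n/4$.
While more than $\eps n/2$ vertices lie outside $S_j$, the edges leaving $S_j$ have weight at least $\eps^2n^2/2$, so at least $\eps^2n/4$ vertices are added.
After that, all remaining vertices are added.
By induction, $\sum_{i\leq j}(A/n)^i(x,y)\geq\eta_j/n$ for $y\in S_j$ and some constant $\eta_j>0$.

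\subsection{Large $p$}\label{seclarge}
Suppose that $\log n=o(\lambda)$, and let $s=o(n)$ be a positive integer.
Consider percolation on one copy of $G-\{v,w\}$.
The probability that some union of clusters has size in $[s,n/2]$ is at most
$\sum_{j\geq s}n^je^{-\eps\lambda j/2}\leq e^{-\eps\lambda s/3}$.
If there is no such union, then one cluster misses fewer than $s$ vertices.

Condition on a configuration away from $v^\pm,w^\pm$ in which both layers have such a cluster.
Let $\cG_-$ and $\cG_+$ be the clusters of this configuration that contain them, and define $f^*$ with threshold $n/2$.
If $\cG_-=\cG_+$, then $f=f^*$.
Suppose that they differ.
Except with probability $4e^{-\eps\lambda/2}$, both $v^a$ and $w^a$ have an open edge to $\cG_a$ for each $a$, and then $f^*=0\leq f$.
Independently, with probability $e^{-O(cs)}=e^{-o(\lambda)}$, all other edges at these four vertices are closed, and then $f=1$.
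So the conditional expectation of $f-f^*$ is nonnegative in both cases.

Write $R_{ab}$ for the union of the clusters of $v^a$ and $w^b$.
The clusters below the threshold have at most $2s+2$ vertices in total, and terms which depend on only one of $a,b$ cancel in $f^*$.
Therefore
\[
2D\geq\sum_{a,b}ab\,\mathbb E\Big(1\big[|R_{ab}|\leq2s+2\big]\big(1+1[v^a\lra w^b]\big)\Big)-O(e^{-\eps\lambda s/3}).
\]

A \emph{pattern} is a tuple $(a,b,R,\omega,\omega')$ of the following kind.
The set $R\subset\hat V$ contains $v^a$ and $w^b$ and has at most $2s+2$ vertices.
Both $\omega$ and $\omega'$ are sets of edges inside $R$, and $\omega$ connects every vertex of $R$ to $v^a$ or $w^b$.
The \emph{weight} of the pattern is
\[
\exp\Big(-\sum_{y\in R}\sum_{z\in\hat V}\hat K(y,z)\Big)\prod_{e\in\omega}r_e\prod_{e\in\omega'}r_e,
\qquad r_e:=\frac{p_e}{1-p_e}.
\]
Since $1+r_e=(1-p_e)^{-1}$, summing over $\omega'$ gives the probability that $R_{ab}=R$ and that $\omega$ is its set of open edges.

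Call the pattern \emph{linked} if the projection of $\omega\cup\omega'$ to $G-H$ connects $v$ to $w$.
If it does not, exchange $x^-$ and $x^+$ for every $x$ in the component of $w$ in this projection.
This involution changes $b$, and preserves both the weight and the indicator that $\omega$ connects $v^a$ to $w^b$.
Hence only linked patterns contribute.

Call $x\in U$ \emph{doubled} if $x^-,x^+\in R$.
Let $\mathcal E$ and $\mathcal P$ be the total weights of the linked patterns with and without a doubled vertex, respectively.
Patterns of the second kind have $a=b$, so
\begin{equation}\label{patterns}
2D\geq\mathcal P-2\mathcal E-O(e^{-\eps\lambda s/3}).
\end{equation}

Now assume \eqref{large} and take $s=\lceil12L/\eps\rceil$.
A shortest path in $G-H$ gives $\mathcal P\geq(\eps pe^{-2\lambda})^L\geq e^{-3\lambda L}$, so the error term is $o(\mathcal P)$.
To obtain \eqref{goal}, it remains to prove that $\mathcal E=o(\mathcal P)$.

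Take a pattern counted by $\mathcal E$.
Let $P$ be a shortest path from $v$ to $w$ in the projection of $\omega\cup\omega'$ to $G-H$, and keep one copy in $R$ of each vertex of $P$.
If $R$ contains at most $\sqrt L$ posts, also keep those posts that are joined to a kept copy by an $\omega$-path through posts.
Otherwise keep no posts.
Discard the remaining $j\geq1$ vertices of $R$, and proceed as follows.
\begin{enumerate}
\item[1.] Move the kept copies to $V^-$, together with their edges to other kept vertices.
\item[2.] Add to $\omega'$ the edges of $P$ that are now missing from $\omega\cup\omega'$. Each has a doubled endpoint, so there are at most $2j$ of them.
\item[3.] Transfer a minimal set of edges of $P$ from $\omega'$ to $\omega$ to make $\omega$ connected.
\end{enumerate}
With $a=b=-$, the result is a pattern counted by $\mathcal P$, and it determines $P$.

We claim that there are $n^{O(j\sqrt L)}$ possibilities for the transferred set.
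If $R$ contains more than $\sqrt L$ posts, then $j>\sqrt L$, and the trivial bound $2^{|P|}=e^{O(L)}$ suffices.
Otherwise, consider a component of $\omega$ before step 3.
It contains a copy of $v$ or $w$, or contains a post, or had an $\omega$-edge to a discarded vertex outside $H$.
Such a vertex has at most three $\omega$-neighbours on $P$, because $P$ is shortest.
So there are at most $2+\sqrt L+3j$ components, and the claim follows.

Fix $j$ and the new pattern.
There are $n^{O(j)}$ choices for the discarded vertices, the added edges, the signs $a,b$, and the original layers of the kept copies, since these layers change only at added edges.
Each added edge has $r_e\geq1/n$.
Summing over the edges of $\omega$ and $\omega'$ at discarded vertices gives a factor of at most $e^{O(cj|R|)}=e^{o(\lambda j)}$.
The discarded vertices themselves contribute a factor of at most $e^{-\eps\lambda j}$.
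By \eqref{large},
\[
\mathcal E\leq\mathcal P\textstyle\sum_{j\geq1}e^{-\eps\lambda j+o(\lambda j)}=o(\mathcal P).
\]

\subsection{An expansion over trails}\label{sectrails}
This subsection applies to every graph.
For an edge $e=xy$ of $G-H$, let $\mu_e$ be the law of the open subset of $\{x^-y^-,x^+y^+\}$.
Let $\mu'_e$ be the same law for the \emph{crossed} edges $\{x^-y^+,x^+y^-\}$, and put
\[
\mu_e^{\rm ev}:=\tfrac12(\mu_e+\mu_e'),\qquad\mu_e^{\rm odd}:=\tfrac12(\mu_e-\mu'_e).
\]
The signed measure $\mu_e^{\rm odd}$ has total variation at most $\min(1,2p_e)$.

Expand $\mu_e=\mu_e^{\rm ev}+\mu_e^{\rm odd}$ for every edge of $G-H$.
This writes $\mathbb Ef$ as a sum over the set $F$ of edges that carry $\mu^{\rm odd}$.
Exchanging $x^-$ and $x^+$ negates $\mu^{\rm odd}_e$ for $e\ni x$ and preserves the measures of all other edges.
It negates $f$ if $x\in\{v,w\}$, and preserves $f$ otherwise.
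So the term of $F$ vanishes unless $v$ and $w$ are precisely the vertices of odd degree in $F$.

Fix an order on the edges and an integer $M$.
Given $F$, walk from $v$, always along the first unused edge of $F$ at the current vertex.
Stop at $w$ or after $M$ steps.
If the walk gets stuck earlier, then the term of $F$ vanishes.
Call the other trails that arise \emph{admissible}.
An admissible trail is determined by its edge set, and every path from $v$ to $w$ in $G-H$ with at most $M$ edges is admissible.
A set $F$ produces $\gamma$ if and only if it contains the edges of $\gamma$ and none of the edges that $\gamma$ skipped.
Hence
\begin{equation}\label{expansion}
\mathbb Ef=\textstyle\sum_{\gamma\text{ admissible}}W(\gamma),
\end{equation}
where $W(\gamma)$ is the integral of $f$ when the edges of $\gamma$ carry $\mu^{\rm odd}$, the skipped edges carry $\mu^{\rm ev}$, and all other edges have their usual law.
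The same holds with $f^*$ in place of $f$.

To evaluate $W(\gamma)$, write $[\,\cdots]$ for the point mass on a set of edges, and multiply point masses by taking unions.
For an additional vertex $g$, put
\[
\sE_{xy}:=\tfrac12\sum_{a,b}ab\,[x^ay^b],\qquad
\sF_{xy}:=\tfrac12\sum_{b}b\,[x^+y^b,x^-y^{-b}],\qquad
\sG_x:=\sum_aa\,[x^ag].
\]
Then $\mu_e^{\rm odd}/p_e=(1-p_e)\sE_e+p_e\sF_e$.
We read this as saying that $e$ has \emph{type} $\sF$ with probability $p_e$, and type $\sE$ otherwise.
Each of $\sE_{xy}$, $\sF_{xy}$ and $\sG_x$ contributes zero if $x^-$ and $x^+$ are already connected.

\begin{lemma}\label{series}
Suppose that $y^-$ and $y^+$ have no edges other than those displayed below, except that each is independently joined to $g$ with some probability.
Let $r_y$ be the average of their two probabilities of not being joined to $g$.
As far as connections between the other vertices are concerned, on average,
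\[
\sE_{xy}\sE_{yz}=r_y(\sE_{xz}+t\,\sG_x\sG_z)\quad\text{for some }t\in[0,\tfrac12],
\qquad\text{and}\qquad
\sG_y\sE_{yz}=r_y\sG_z.
\]
\end{lemma}

\begin{proof}
Terms in which an edge from $x^\pm$ or $z^\pm$ is a dead end cancel when we sum over its sign.
If neither copy of $y$ is joined to $g$, the two products therefore reduce to $\sE_{xz}$ and $\sG_z$.
If exactly one is, they reduce to $\frac12\sE_{xz}+\frac14\sG_x\sG_z$ and $\frac12\sG_z$.
If both are, they vanish.
Finally, $r_y$ is the probability of the first case plus half that of the second.
\end{proof}

By induction, a segment of at most $M$ edges of type $\sE$ from $x$ to $z$, whose interior vertices are as in the lemma, may be replaced by
\begin{equation}\label{segment}
(\sE_{xz}+t\,\sG_x\sG_z)\textstyle\prod_{y\text{ interior}}r_y,\qquad 0\leq t\leq(M-1)/2.
\end{equation}
The first factor has total variation at most $2M$.

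Suppose that $x=v$ and $z=w$, and that these two vertices are also as in the lemma.
If $i=0,1,2$ of them have exactly one copy joined to $g$ and the others have none, then $\int f\,d\sE_{vw}=1,1,\frac34$ and $\int f\,d(\sG_v\sG_w)=2,1,\frac12$, respectively.
The first value is at least $2^{-i}$, so on average
\begin{equation}\label{ends}
\textstyle\int f\,d(\sE_{vw}+t\,\sG_v\sG_w)\geq r_vr_w.
\end{equation}

\subsection{The large clusters}
Assume \eqref{small} for the rest of Section 2, and put
\[
M:=\lceil N^3\rceil,\qquad\tau:=n^{-1/20},\qquad\varphi(t):=1-e^{-t}.
\]
Let $h$ be the pointwise largest vector on $\hat V$ with $0\leq h\leq\hat K\varphi(h)$.
Then $h=\hat K\varphi(h)$, and $h$ is the same on both layers, so that we may also view it as a vector on $V$.
Put
\[
u:=\varphi(h),\qquad\rho:=1-u,\qquad m:=\textstyle\sum_{x\in V}u(x).
\]
Note that $\rho\geq e^{-\lambda}$ on $U$, and that $u=0$ if $\|\hat K\|<1$.
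Viewing $\rho$ as a diagonal matrix, we have
\begin{equation}\label{norm}
\|\rho^{1/2}\hat K\rho^{1/2}\|\leq1.
\end{equation}
Otherwise, adding a small multiple of a Perron vector of $\hat K\rho$ to $h$ would contradict maximality.

If $\lambda\geq\frac1{10}$ and $\xi\in[0,1]^V$, then $\varphi(K\xi)\geq\varphi(\frac1{10})A\xi/n$ by concavity.
Iterating this and using \eqref{mix}, we get for every $\delta\geq0$ that
\begin{equation}\label{harnack}
\xi\geq\varphi(K\xi)-\delta\quad\Longrightarrow\quad\min\xi\geq\frac\eta n\sum_{x\in V}\xi(x)-O(\delta).
\end{equation}

\begin{lemma}\label{giant}
Fix $X\subset U$ with $|X|\leq M+2$, and at most $n$ test functions $\chi\colon V\to[0,1]$.
With probability at least $1-e^{-\sqrt n}$, percolation on the bunkbed of $G-X$ has the following properties for both signs $a$.
At most one cluster has $\tau n$ or more vertices in $V^a$.
If $\cG_a$ denotes this cluster, or the empty set when there is none, then for each test function
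\[
\textstyle\sum_{y\in V}\chi(y)1[y^a\in\cG_a]=\sum_{y\in V}\chi(y)u(y)+O(\tau n).
\]
\end{lemma}

\begin{proof}
Let $S$ be the union of the clusters of a fixed set $Z$ of vertices, and put $h_S:=\hat K1_S$ and $u_S:=\varphi(h_S)$.
Let $T_y$, for $y\in\hat V$, be independent exponential variables of mean one.
By lack of memory, $S$ can be generated from $Z$ by repeatedly adding any vertex $y$, other than a copy of a vertex of $X$, for which $T_y$ is at most the sum of $\hat K(y,\cdot)$ over the current set.
Then $S$ agrees with $\{y:T_y\leq h_S(y)\}$ outside $Z$ and the copies of $X$.

Sampling $\lceil\sqrt n\rceil$ elements of $S$ and applying Hoeffding's inequality shows that every possible $h_S$ is uniformly within $n^{-1/5}$ of one of $e^{O(\sqrt n\log n)}$ fixed vectors $h'$.
Fix $\chi\colon\hat V\to[0,1]$.
Each sum $\sum_y\chi(y)1[T_y\leq h'(y)\pm n^{-1/5}]$ is within $n^{4/5}$ of its mean, except with probability $2e^{-n^{3/5}}$.
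Hence, except with probability $e^{-n^{3/5}/2}$,
\begin{equation}\label{lln}
\langle\chi,1_S-u_S\rangle\geq-O(n^{4/5}),\quad\text{and}\quad
|\langle\chi,1_S-u_S\rangle|=O(n^{4/5})\text{ if }|Z|\leq2.
\end{equation}
We require this for all $Z$ with $|Z|\leq2$ and for all initial segments $Z$ of a fixed order on the vertices.
For $\chi$ we take the rows of $\hat K/2c$, the indicators of the layers, and the given test functions on either layer.
With $\delta:=n^{-1/6}$, the rows give $h_S\geq\hat Ku_S-\delta$, and also $h_S\leq\hat Ku_S+\delta$ if $|Z|\leq2$.

Suppose first that $|Z|\leq2$, and put $d:=(h_S-h)_+$.
Then $(u_S-u)_+=\rho\varphi(d)$ and $d\leq\hat K\rho\varphi(d)+\delta$.
By \eqref{norm}, $\|\rho^{1/2}d\|_2\leq\|\rho^{1/2}\varphi(d)\|_2+\delta\sqrt{2n}$.
Since $t^2-\varphi(t)^2\geq\varphi(t)^3$, squaring gives $\sum\rho\varphi(d)^3=O(\delta n)$.
By H\"older's inequality,
\begin{equation}\label{upper}
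\textstyle\sum_{\hat V}(u_S-u)_+=O(\delta^{1/3}n)=o(\tau n).
\end{equation}
If $\lambda<\frac1{10}$, then $u=0$ and the lemma follows.
So assume that $\lambda\geq\frac1{10}$.

Suppose next that $|S\cap V^a|\geq\tau n$.
Then $u_S$ has mean at least $\eta\tau$ on $V^a$, so \eqref{harnack} gives $u_S\geq\eta\tau$ on $V^a$.
The vectors $\tilde h:=\min(h_S,h)$ and $\tilde u:=\varphi(\tilde h)$ satisfy $\tilde h\geq\hat K\tilde u-\delta$.
Taking the inner product with $u$ gives $\sum(h\tilde u-\tilde hu)\leq2\delta n$.
The series $h=u+u^2/2+\cdots$ shows that each summand is at least $\frac12u\tilde u(u-\tilde u)$.
Therefore
\begin{equation}\label{lower}
\textstyle\sum_{V^a}(u-u_S)_+=O(\delta n/\tau^2)=o(\tau n).
\end{equation}

By \eqref{lln}--\eqref{lower}, a cluster with at least $\tau n$ vertices in $V^a$ satisfies the asserted estimates, and has at least $m-o(\tau n)$ vertices in $V^a$.
A union of two clusters has at most $m+o(\tau n)$ vertices there, which proves uniqueness.
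If $\cG_a$ is empty, then some initial segment $Z$ has $\tau n\leq|S\cap V^a|\leq2\tau n$.
Now \eqref{lln} and \eqref{lower} give $m\leq3\tau n$, and the estimates hold again.
\end{proof}

Pass to a subsequence along which $|H|/n\to\alpha$ and $\|K\|\to\Lambda\in[0,\infty]$.
If $\alpha=0$ and $\Lambda<\infty$, then the rows and columns of $K$ and $\hat K$ indexed by $H$ have Frobenius norm $o(1)$, so $\|\hat K\|\to\Lambda$ as well.
We call the case $\alpha=0$, $\Lambda=1$ \emph{critical}.

\begin{lemma}\label{gap}
If $\Lambda>1$, then $\min u\geq\eta$.
Outside the critical case, the restriction of $\tilde K:=\rho^{1/2}K\rho^{1/2}$ to $U$ has norm at most $1-\eta$.
\end{lemma}

\begin{proof}
The case $\Lambda<1$ is clear.
In general, $\|\tilde K\|\leq1$ by \eqref{norm}.

If $\Lambda>1$, then the Frobenius norm gives $\eta\lambda\leq\|K\|-1\leq\|K-\tilde K\|\leq2\lambda\sqrt{m/n}$.
So $\min u\geq\eta$ by \eqref{harnack}.
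It follows that $\rho h\leq(1-\eta)u$, and hence that $\hat K\rho h\leq(1-\eta)h$.
As $h$ is positive, $\hat K\rho$ has spectral radius at most $1-\eta$.

Finally, let $\Lambda=1$ and $\alpha>0$.
Then $\lambda$ is of order one and $\tilde K\geq\eta A/n$.
Let $\psi\geq0$ be a unit Perron vector of the restriction, extended by zero, and suppose that its eigenvalue tends to one.
Then $\|\tilde K\psi-\psi\|_2\to0$, so $\|\tilde K^j\psi-\psi\|_2\to0$ for each $j$.
The entries of $\tilde K$ are $O(1/n)$, so $\sum\psi\geq\eta\sqrt n$.
By \eqref{mix}, $\sum_{j\leq k}\tilde K^j\psi\geq\eta/\sqrt n$ on $H$.
This is a contradiction, because $\psi$ vanishes on $H$ and $\alpha>0$.
\end{proof}

\subsection{Small $p$ outside the critical case}
We show that the paths from $v$ to $w$ dominate \eqref{expansion}.
If $\Lambda\leq1$, we expand $\mathbb Ef$.
If $\Lambda>1$, we expand $\mathbb Ef^*$ with threshold $m/2$, and return to $f$ at the end.

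Fix an admissible trail $\gamma$ with $\ell$ edges and $\ell+1-j$ distinct vertices, and put
\[
X:=V(\gamma)\cup\{w\},\qquad\pi(\gamma):=\prod_{e\in\gamma}p_e\prod_{x\in V(\gamma)}\rho(x).
\]
Realise each $\mu_e^{\rm ev}$ by a fair choice between $\mu_e$ and $\mu'_e$, and condition on these choices.
Apply Lemma~\ref{giant} with the test functions $1$, $1_H$ and, for each $x\in X$, the crossed and uncrossed parts of $A(x,\cdot)$.
Condition on a configuration away from $X$ that satisfies its conclusions.

If $\Lambda\leq1$ and $\cG_-\neq\cG_+$, then $m=O(\tau n)$.
Indeed, $u=0$ if $\alpha=0$ or $\lambda<\frac1{10}$.
Otherwise $|H\cap\cG_-|<\tau n$ gives $\sum_Hu=O(\tau n)$, and \eqref{harnack} applies.
In this case, and when $\cG_-=\cG_+=\emptyset$, let $g$ be a new isolated vertex.
In all other cases, contract $\cG_-\cup\cG_+$ to a vertex $g$.
The remaining clusters have size $O(\tau n)$, and we call them \emph{small}.
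A copy of $x\in X$ has no open edge to $g$ with probability $\rho(x)e^{O(\lambda\tau)}$.
As $M\lambda\tau\to0$, in the notation of Lemma~\ref{series} we have
\[
\textstyle\prod_{x\in V(\gamma)}r_x=(1+o(1))\prod_{x\in V(\gamma)}\rho(x).
\]

If $\Lambda\leq1$, the contraction does not change $f$.
If $\Lambda>1$, then $f^*$ is the value of $f$ after the contraction, unless more than $n^{1/30}$ open edges leave the copies of $X$.
The expected number of these edges is $O(N^4)$.
So the exceptional events contribute at most
\begin{equation}\label{error}
O\big((2c)^\ell e^{-n^{1/30}}\big)
\end{equation}
to $W(\gamma)$, and we may work with $f$ in the contracted graph.

A \emph{link} is one of the following: an edge of $\gamma$ of type $\sF$; an open edge, not belonging to $\gamma$, between copies of vertices of $X$; or a pair of open edges from two distinct such copies to one small cluster.
Links are independent of the edges to $g$, and their expected number is
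\[
\zeta=O\big(M^2(c+\lambda^2\tau)\big)=O(N^8\tau)=o(M^{-6}).
\]
Let $\nu$ be the number of vertices of $X$ involved in links.
If $\nu\geq i$, then there are at least $i/3$ edge-disjoint links, which has probability at most $\zeta^{i/3}$.
Hence
\begin{equation}\label{defects}
\mathbb E\big((4M)^\nu1[\nu\geq1]\big)=o(1/M).
\end{equation}

Condition on the types and on all edges outside $\gamma$ except those to $g$.
Cut $\gamma$ at its ends, at its repeated vertices, and at the vertices involved in links.
There are at most $2+j+\nu$ cut vertices and at most $1+2j+\nu$ segments.
Each segment is a single edge of type $\sF$, or is covered by \eqref{segment}.
We get zero if both copies of a cut vertex $x$ are joined to $g$, and this is avoided with probability at most $2r_x$.
The conditional value of $W(\gamma)$ is therefore $O((4M)^{1+2j+\nu}\pi(\gamma))$.
If $\gamma$ is a path to $w$ and $\nu=0$, then it is at least $(1-o(1))\pi(\gamma)$ by \eqref{ends}.
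By \eqref{defects} we obtain, uniformly in $\gamma$ and up to the error \eqref{error},
\begin{equation}\label{weights}
\begin{aligned}
W(\gamma)&\geq(1-o(1))\pi(\gamma)&&\text{if $\gamma$ is a path to $w$},\\
|W(\gamma)|&=O\big((4M)^{1+2j}\pi(\gamma)\big)&&\text{in general}.
\end{aligned}
\end{equation}

It remains to sum over $\gamma$.
Put $\theta:=\min(1-\eta,\lambda)$, with $\eta\leq\frac12$ as in Lemma~\ref{gap}, and note that $\lambda\leq2N\theta$.
Let $\Pi$ be the sum of $\pi(\gamma)$ over the admissible paths to $w$.
A shortest path gives
\[
\Pi\geq(\eps pe^{-2\lambda})^L\geq\theta^Le^{-O(N^2)}.
\]
Every admissible trail has at least $L$ edges, and at most $n^\ell$ of them have $\ell$ edges.
So the errors \eqref{error} add up to $O(\theta^LM(4N)^Me^{-n^{1/30}})=o(\Pi)$.

By Lemma~\ref{gap}, for $x_0\in U$ and $i\geq1$,
\begin{equation}\label{walks}
\sum_{x_1,\dots,x_i\in U}\ \prod_{t=1}^iK(x_{t-1},x_t)\rho(x_t)\leq\lambda\theta^{i-1}.
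\end{equation}
The edge set of $\gamma$ is the disjoint union of a path $\gamma_0$ with the same ends and of some cycles.
It is therefore obtained from $\gamma_0$ by adding $j$ ears in turn.
Here an ear is a path or cycle whose ends are already present and whose other vertices are new.
By \eqref{walks}, the ears with $i$ edges and given ends contribute a total factor of at most $4N^2\theta^i/n$ to $\pi$.
Summing over the trails with $j\geq1$ and a given $\gamma_0$ with $\ell_0$ edges, we get
\[
\sum_\gamma(4M)^{1+2j}\theta^{-(\ell-\ell_0)/2}\pi(\gamma)
\leq4M\pi(\gamma_0)\sum_{j\geq1}O(M^4N^2/n)^j=o(\pi(\gamma_0)).
\]
So the trails to $w$ which are not paths contribute $o(\Pi)$.
The trails which do not reach $w$ have $\ell=M$.
By the same bound and \eqref{walks}, they contribute at most
\[
O(M)\,\theta^{M/2}\textstyle\sum_{\gamma_0}\theta^{-\ell_0/2}\pi(\gamma_0)=O(MN\theta^{M/2})=o(\Pi).
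\]
By \eqref{weights}, the sum in \eqref{expansion} is at least $(1-o(1))\Pi$.
This proves \eqref{goal} if $\Lambda\leq1$.

If $\Lambda>1$, then $\Pi\geq e^{-O(N^2)}$, and it suffices to show that $\mathbb Ef\geq\mathbb Ef^*-O(e^{-n^{1/30}})$.
Take $X=\{v,w\}$ in the original measure and condition as above.
If $\cG_-=\cG_+$, then $f=f^*$ outside the exceptional event.
Otherwise, with probability $1-o(1)$ that event does not occur, there are no links, and neither $v^a$ nor $w^a$ has an open edge to $\cG_{-a}$ for either $a$.
Then merging can only connect $v^a$ to $w^{-a}$, so $f\geq f^*$.
If in addition $v^a$ and $w^a$ have open edges to $\cG_a$ for both $a$, then $f-f^*=1$.
This has probability at least $\eta$ by Lemma~\ref{gap}.
So the conditional expectation of $f-f^*$ is positive, as required.

\subsection{The critical case}
Now $\lambda$ is of order one and $\|h\|_2\leq(1+o(1))\|u\|_2$.
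Since $h^2-u^2\geq u^3$, we get $m=o(n)$.
Remove the copies of any set $X\subset U$ with $|X|\leq2$.
By Lemma~\ref{giant}, all clusters $C$ then have size $o(n)$, so that $t_C:=2c|C|$ satisfies
\begin{equation}\label{tsmall}
\textstyle\sum_Ct_C^2=o(1).
\end{equation}
The exceptional event has probability at most $e^{-\sqrt n}$.
It contributes $o(1/n)$ to every expectation below, and we ignore it.

From here on, matrices are indexed by $U$, and estimates for them are entrywise and uniform.
Since $|H|=o(n)$, the graph $G-H$ is still an expander, \eqref{mix} holds on $U$, and $\|K\|\to1$.
For a cluster $C$, put $\Delta_C(x):=1[x^+\in C]-1[x^-\in C]$ and $\xi_C:=K\Delta_C$.
Define the positive semidefinite matrices
\[
\mathcal D:=\tfrac12\mathbb E\textstyle\sum_C\Delta_C\Delta_C^{\top},\qquad
B:=K\mathcal DK=\tfrac12\mathbb E\sum_C\xi_C\xi_C^{\top}.
\]
Then $D=\mathcal D(v,w)$.
Put $\sigma:=1/n+\max_xB(x,x)$.
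We show that $B\geq\eta\sigma$, and then compare $D$ with $B(v,w)$.

First, removing the copies of $X$ changes $B$ by only $o(\sigma)$.
Indeed, when they are put back, each contributes at most $c$ to $|\xi|$, and the clusters $C$ are attached to them independently with probabilities $O(t_C)$.
So the conditional expected change in $\sum_C\xi_C(y)\xi_C(z)$ is
\[
O\Big(\big(c+\textstyle\sum_Ct_C|\xi_C(y)|\big)\big(c+\sum_Ct_C|\xi_C(z)|\big)\Big).
\]
The claim follows from \eqref{tsmall} and the Cauchy--Schwarz inequality.

Next take $X=\{x\}$, and condition on the clusters of the remaining graph, as in \cite{HL}.
Let $q^a_C$ be the probability that $x^a$ has no open edge to $C$.
The conditional expectation of $1[x^+\lra C]-1[x^-\lra C]$ is
\[
(q_C^--q_C^+)\prod_{C'\neq C}\big(1-(1-q^-_{C'})(1-q^+_{C'})\big)=(1+o(1))\xi_C(x),
\]
because $\log(q_C^-/q_C^+)=\xi_C(x)$.
Multiplying by $\frac12\xi_C(y)$, summing over $C$ and taking expectations gives
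\[
(\mathcal DK)(x,y)=\mathcal D(x,x)K(x,y)+B(x,y)+o(\sigma).
\]
Also $\mathcal D(x,x)=1-\mathbb P(x^-\lra x^+)=1-o(1)$ by \eqref{tsmall}.
Multiplying by $K$ on the left, we obtain
\begin{equation}\label{linear}
B=K^2+KB+o(\sigma).
\end{equation}

By \eqref{mix}, all entries of $T:=\frac1k\sum_{j=1}^kK^j$ are of order $1/n$.
Its norm tends to one, and its unit Perron vector $\psi$ has entries of order $n^{-1/2}$.
Doeblin's theorem, applied to the Markov kernel $T(x,y)\psi(y)/(\|T\|\psi(x))$, gives
\[
T^i(x,y)=\|T\|^i\psi(x)\psi(y)\big(1+O(e^{-\eta i})\big).
\]
Iterating and averaging \eqref{linear} and its transpose gives $B=T^iBT^i+R_i+o(\sigma)$ for each fixed $i\geq2$, where $R_i\geq TK^2\geq\eta/n$ and $R_i=O_i(1/n)$.
Thus
\[
B=\langle\psi,B\psi\rangle\psi\psi^\top+R_i+O(e^{-\eta i}\sigma)+o(\sigma).
\]
Fix a large $i$.
The diagonal shows that $\sigma=O((\langle\psi,B\psi\rangle+1)/n)$.
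As $\langle\psi,B\psi\rangle\geq0$, the first two terms add up to at least $\eta\sigma$ for every $i\geq2$, with $\eta$ independent of $i$.
Taking $i$ larger gives $B\geq\eta\sigma$.

Finally take $X=\{v,w\}$.
If a copy of the edge $vw$ is open, then $f\geq0$, so we condition on there being no such open edge.
Condition also on the clusters of the remaining graph, as in \cite{R}.
Let $\mathsf v_C^a$ and $\mathsf w^a_C$ be the odds that $v^a$ and $w^a$, respectively, have an open edge to $C$.
These are at most $t_C$, and
\[
\mathsf v^+_C-\mathsf v^-_C=(1+o(1))\xi_C(v),\qquad\mathsf w^+_C-\mathsf w^-_C=(1+o(1))\xi_C(w).
\]
Put $\mathsf z_C:=1+\mathsf v_C^++\mathsf v_C^-+\mathsf w^+_C+\mathsf w^-_C$, and let a set of clusters in a subscript denote a product.

We have $f=0$ if $v^-\lra v^+$ or $w^-\lra w^+$.
The event that neither happens and $v^a\lra w^b$ is described as follows.
A nonempty set $I$ of clusters is attached to exactly $v^a$ and $w^b$, a set $J$ is attached to exactly $v^{-a}$ and $w^{-b}$, and every other cluster is attached to at most one of the four vertices.
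The conditional expectation of $2f$ is therefore
\[
Z\sum_{I\neq\emptyset,\ I\cap J=\emptyset}
\frac{(\mathsf v^+_I\mathsf v^-_J-\mathsf v^-_I\mathsf v^+_J)(\mathsf w^+_I\mathsf w^-_J-\mathsf w^-_I\mathsf w^+_J)}{\mathsf z_{I\cup J}},
\]
where $Z=1-o(1)$ is the probability that no cluster is attached to two of the four vertices.

The terms with $|I\cup J|=1$ give $\sum_C(1+o(1))\xi_C(v)\xi_C(w)$.
In general,
\[
|\mathsf v^+_I\mathsf v^-_J-\mathsf v^-_I\mathsf v^+_J|\leq\textstyle\sum_{C\in I\cup J}|\mathsf v_C^+-\mathsf v_C^-|\,t_{(I\cup J)\setminus\{C\}},
\]
and likewise for $\mathsf w$.
By the Cauchy--Schwarz inequality, the terms with $|I\cup J|=j$ add up to at most
\[
j2^j\big(\textstyle\sum_Ct_C^2\big)^{j-1}\|\mathsf v^+-\mathsf v^-\|_2\|\mathsf w^+-\mathsf w^-\|_2
\]
in absolute value.
By \eqref{tsmall}, the sum over $j\geq2$ has expectation $o(\sigma)$.
Hence $D\geq B(v,w)-o(\sigma)\geq\eta/n$.
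This gives \eqref{goal} and completes the proof of Theorem~\ref{main}.\qed

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{allH}]
A shortest path in $G-H$ is an induced path of $G$.
With probability tending to one, $G(n,r)$ is an $r/4$-expander whose independent sets have size $O(\log n)$, and then $L=O(\log n)$ for every $H$.
In (b) we have $L\leq2$, and $G$ is an $\eps/2$-expander because its Laplacian has spectral gap at least $\eps n$.
If the minimum degree is at least $n-d$, then $L\leq d$, which gives (c) and the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Assume that $p,r\in(0,1)$ and $v\neq w$.
We average $D$ over the random set $H$ of open vertical edges.
Let $k$ be the distance from $v$ to $w$ in $G$, which is bounded by \eqref{mix}.
By \eqref{goal}, the sets $H$ that avoid a fixed shortest path contribute at least
\begin{equation}\label{positive}
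(1-r)^{k+1}(\eps pe^{-2\lambda}/n)^k.
\end{equation}

Only sets with $N<L<\infty$ can contribute negatively.
We claim that these have probability at most $(1-r)^{k+1}e^{-\eta N}$.
If $(1-r)n\leq N/10$, this follows from $\mathbb P(|U|\geq N)\leq(e(1-r)n/N)^N$.
Suppose that $(1-r)n>N/10$.
Among any $\lceil2/\eps\rceil$ vertices, two have at least $\eta n$ common neighbours.
Except with probability $n^2e^{-\eta N}$, every such pair has a common neighbour in $U$.
Looking at every third vertex of a shortest path then shows that $L$ is bounded.
As $1-r\geq1/n$, the claim follows.

If $\lambda\leq\sqrt N$, then \eqref{expansion} with $M=k$ gives $|D|\leq(2\lambda)^k\leq(4pn)^k$.
If $\lambda>\sqrt N$ and $L>N$, apply \eqref{patterns} with $s=\lceil9k/\eps\rceil$.
There are no linked patterns, so $D\geq-O(e^{-3k\lambda})$.
In both cases the negative contribution is smaller than \eqref{positive}.
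\end{proof}

\section{Proof of Theorem \ref{counter}}

In both examples $G-H$ is a path from $v$ to $w$.
By Section~\ref{sectrails}, $D$ is then the integral of $f$ when every edge of this path carries $\mu^{\rm odd}$.
Write $q:=1-p$, and write $\comp(\omega)$ for the number of clusters of a configuration $\omega$.

\begin{proof}[Proof of (i)]
Let $H$ consist of three disjoint cliques $H_1,H_2,H_3$ of size $m$.
Let the path consist of five consecutive blocks of $k$ vertices, joined completely to
\[
H_1\cup H_2,\quad H_1\cup H_3,\quad H_2\cup H_3,\quad H_1\cup H_3,\quad H_1\cup H_2,
\]
respectively.
We let $m\to\infty$, with $k/m$ tending to a small positive constant.
The graph contains a spanning blow-up of a connected graph with classes of linear size, so it is an $\eps$-expander for some $\eps>0$.

Let $\mathcal A$ be the event that each clique is connected by its own open edges, and that for each path vertex $x$ and each of its two cliques, exactly one copy of $x$ is attached to that clique.
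Then $\mathbb P(\mathcal A)=(1-o(1))(2q^m)^{10k}$.
By a union bound as in Section~\ref{seclarge}, the probability that exactly $j\geq1$ posts lie outside the largest cluster of their clique is at most $e^{-\eta mj}$.
We get zero whenever both copies of a path vertex are attached to one cluster.
So for small $k/m$, the complement of $\mathcal A$ contributes at most
\[
10kq^m(2q^m)^{10k}+\textstyle\sum_{j\geq1}e^{-\eta mj}(2q^{m-j})^{10k}\leq e^{-\eta m}\,\mathbb P(\mathcal A)
\]
in absolute value, with $\eta$ independent of $k/m$.
It suffices to show that, given $\mathcal A$, the integral of $f$ is at most $-e^{-O(k)}$.

Sum $\frac12\sum_{a,b}ab\,1[\text{$v^a$ and $w^b$ have the same colour}]$ over all colourings of the clusters of $\omega$ with $Q$ colours.
The result is $(Q-1)Q^{\comp(\omega)-1}f(\omega)$.
Its integral given $\mathcal A$ is a polynomial $\Xi(Q)$, and we need $\Xi'(1)$.

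Fix the colours of the cliques, and give each path vertex the ordered pair of colours of its copies.
Reversing this pair does not change the contribution, and a pair of equal colours contributes zero.
An edge of the path contributes $\frac12(1-q^2)$ between equal pairs, $\frac12pq$ between pairs that agree in exactly one position, and zero between disjoint pairs.
Reversing one of the two pairs changes the sign.

Up to a common factor $2\cdot4^{-5k}$, the blocks therefore contribute as follows.
If the two cliques of a block have different colours, then all its vertices carry these two colours, and the block contributes $(1-q^2)^{k-1}$.
If they have the same colour, then each vertex carries this colour and any one of the other $Q-1$.
The block then contributes the matrix
\[
(pI+pqJ)^{k-1}=p^{k-1}\Big(I+\frac{(1+q(Q-1))^{k-1}-1}{Q-1}J\Big),
\]
where $I$ and $J$ are the identity and all-ones matrices of size $Q-1$.
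At $Q=1$, its two coefficients and their derivatives are $O(k^2p^k)$.

A block of the second kind occurs unless the three cliques have distinct colours.
The colourings in which they do contribute $Q(Q-1)(Q-2)(pq)^4(1-q^2)^{5k-5}$.
Hence
\[
\Xi'(1)=2\cdot4^{-5k}\Big(-(pq)^4(1-q^2)^{5k-5}+O\big(k^{10}p^k(1-q^2)^{4k}\big)\Big).
\]
Since $p<1-q^2$, this is at most $-e^{-O(k)}$.
\end{proof}

For (ii) we use a signed version of Crapo's beta invariant \cite{C}.
For a multigraph $\Gamma$, put
\[
\beta(\Gamma):=\textstyle\sum_{\omega\subset E(\Gamma)}(-1)^{|E(\Gamma)\setminus\omega|}\comp(\omega).
\]
The definition shows that $\beta(\Gamma)=\beta(\Gamma/e)-\beta(\Gamma-e)$, that doubling an edge changes the sign of $\beta$, and that $\beta(\Gamma)=0$ if the edges split into two nonempty sets that share at most one vertex.
Consequently, subdividing an edge preserves $\beta$ if $\Gamma$ has at least two edges, and cycles of length at least two have $\beta=1$.
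The triangle with doubled edges has $\beta=-1$.
The same triangle appears in Hollom's example \cite{Ho} if one lists the posts met along its post-free path.

\begin{proof}[Proof of (ii)]
Fix $t_1=t_2=t$, $t_3=t_4=t_5=s$, an integer $r$ and a small $\lambda_0>0$.
Divide the path into ten arcs, labelled
\[
1,\ 3,\ 5,\ 1,\ 3,\ 2,\ 4,\ 5,\ 2,\ 4
\]
in this order.
An arc with label $i$ consists of $r$ intervals of $\lfloor\sqrt{t_im/r}/\lambda_0\rfloor$ vertices each.
Pair the intervals of the first arc with label $i$ with those of the second, in reverse order.
Let $H$ be a clique, divided into $5r$ classes of size $m$, and join each pair of intervals completely to a class of its own.
Put $p:=\lambda_0/m$.
For large $m$, this graph is an $\eps$-expander with $\eps=\eps(r)$, and $L=O(\sqrt n)$.

Condition on the edges that meet $H$ and on the types of the path edges.
Let $Y$ be the resulting integral of $f$, so that $D=p^L\,\mathbb EY$.
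A link is now an edge of type $\sF$, or an open path through $H$ between two copies of path vertices.
If $\nu$ path vertices are involved in links, then $|Y|\leq2^{\nu+1}$ by Lemma~\ref{series} with $g$ isolated.
There are then at least $\nu/3$ edge-disjoint links, since any even set of vertices of a tree can be paired by edge-disjoint paths.
The expected number of links through $j$ posts is $O((10r\lambda_0)^{j-1})$, uniformly in $\lambda_0$, and $Lp\to0$.
Thus $\mathbb EY^2$ stays bounded as $m\to\infty$ and $\lambda_0\to0$.
In this limit, with probability tending to one, every link passes through exactly one post, and the ends of all links lie over distinct path vertices.

Suppose that this is the case, and identify the two ends of each link.
Since $f(\omega)=\frac12\sum_{a,b}ab\comp(\omega\cup\{v^aw^b\})$, the number $Y$ is the integral of $\comp$ against the product of the $\sE_e$ around the cycle formed by the path and the pair $wv$.
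Expand this product.
In each term we may replace $\comp$ by $\beta$, because the additional summands omit an edge and so cancel.
If the two edges at some vertex use different copies of it, then one of them is pendant and $\beta=0$.
Hence $Y$ is the mean of $\beta(\Gamma)$, where $\Gamma$ is the cycle through independent uniformly chosen copies, with linked copies identified.
Call these identifications \emph{chords}.

As $m\to\infty$, the numbers of chords become independent Poisson variables.
For label $i$, the mean is $t_i/r$ between paired intervals and $t_i/2r$ within each interval.
Now let $r\to\infty$, noting that $|\beta|$ is at most exponential in the number of chords.
With probability tending to one, no class carries two chords, and then a chord within an interval forces $\beta=0$.
So, in the iterated limit,
\[
\mathbb EY\to e^{-2(t_1+\dots+t_5)}\sum_{k_1,\dots,k_5\geq0}\beta(\Gamma_{k_1,\dots,k_5})\prod_{i=1}^5\frac{t_i^{k_i}}{k_i!},
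\]
where $\Gamma_{k_1,\dots,k_5}$ has $k_i$ nested chords between the two arcs with label $i$.

Fix the other indices, and write $\beta_k$ for the value at $k_1=k$.
For $k\geq2$, the $k$ identified vertices form a chain of subdivided double edges.
This chain may be replaced by a single edge at the cost of a factor $(-1)^{k-1}$.
Contracting that edge leaves one chord.
Deleting it cuts off the part between the two arcs as a separate cycle; write $\beta_{\rm cut}$ for the resulting value.
Thus $\beta_k=(-1)^{k-1}(\beta_1-\beta_{\rm cut})$, and
\[
\sum_{k\geq0}\frac{t^k}{k!}\beta_k=\beta_0+(1-e^{-t})\beta_1+(t-1+e^{-t})\beta_{\rm cut}.
\]

Do the same for $k_2$.
For fixed $s$, the whole sum becomes $t^2\Sigma(s)+O(t)$ as $t\to\infty$, where $\Sigma(s)$ is the sum over $k_3,k_4,k_5$ after both cuts.
These cuts leave three cycles, which carry the labels $\{3,5\}$, $\{3,4\}$ and $\{4,5\}$.
We have $\beta=0$ unless each cycle meets at least two chords.
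This requires at least three chords, with equality only for $k_3=k_4=k_5=1$, which gives a subdivision of the triangle with doubled edges.
Therefore $\Sigma(s)=-s^3+O(s^4)$.
Choosing in turn $s$ small, $t$ large, $r$ large, $\lambda_0$ small and $m$ large makes $D$ negative.
\end{proof}

\end{document}
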